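\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[marginratio=1:1]{geometry}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\roman*)}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ppty}[Thm]{Property}
\newtheorem{Eg}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\mot}{\mathfrak{m}}
\newcommand{\Ibl}{I_{\mathrm{bl}}^{\mot}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[The hexagon relation, and symmetric insertion on MZV's]
{Twisted traces of the hexagon relation, \\ and symmetric insertion on multiple zeta values}
\author{Claude}
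\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Charlton says that a motivic iterated integral of weight \( N \), summed over all rearrangements of its alternating blocks, gives a rational multiple of \( \zeta^\mot(N) \). His proof cancels the terms of the motivic coaction in pairs, and then appeals to Brown's description of \( \ker D_{<N} \).

In this paper we prove the theorem by applying a single linear functional to Drinfeld's duality and hexagon relations. The coaction is not needed. The same short computation determines the rational multiple, and reproves the full version of Charlton's generalised cyclic insertion conjecture, a theorem of Hirose and Sato.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Previous results on symmetric and cyclic insertion}

Borwein, Bradley, Broadhurst and Lison\v{e}k \cite[Conjecture 1]{BBBL} predicted that certain cyclic sums of multiple zeta values (MZV's) of weight \( N \) equal \( \pi^N/(N+1)! \). Charlton \cite{Ch15} showed that the corresponding fully symmetric sums lie in \( \pi^N \Q \). In \cite{Ch21} he found the natural setting for both statements, which is as follows.

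\begin{Def}[Block decomposition, \cite{Ch21}]
Cut a word \( w = a_0 a_1 \cdots a_{N+1} \) over \( \{0,1\} \) between every two equal neighbouring letters. The pieces are the \emph{blocks} of \( w \). If their lengths are \( \ell_1, \ldots, \ell_n \), then \( w \) is determined by its \emph{block decomposition} \( B = (a_0; \ell_1, \ldots, \ell_n) \). We attach to \( B \) the motivic iterated integral
\[
	\Ibl(B) \coloneqq I^\mot(a_0; a_1, \ldots, a_N; a_{N+1}) \, ,
\]
and call \( N = \sum_i \ell_i - 2 \) the \emph{weight} of \( B \). We call \( B \) \emph{non-trivial} if \( a_0 \neq a_{N+1} \), or equivalently if \( \sum_i (\ell_i - 1) \) is odd. A starting letter \( a_0 = 0 \) is omitted from the notation.
\end{Def}

For instance, the word \( 01 \mid 101 \) gives \( \Ibl(2,3) = I^\mot(0;1,1,0;1) \). A set of block decompositions is \emph{reflectively closed} if it is stable under reversing any run \( \ell_j, \ldots, \ell_k \) of consecutive lengths. The main theorem of \cite{Ch21} is the following.

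\begin{Thm}[Charlton, Section 5 in \cite{Ch21}]\label{thm:main}
If \( S \) is a reflectively closed set of block decompositions, each having weight \( N \geq 2 \) and \( n \) blocks, then
\[
	\sum_{B \in S} \Ibl(B) \in \zeta^\mot(N) \Q \, .
\]
\end{Thm}

Charlton's proof constructs a sign-reversing involution on the terms of Brown's derivations \( D_{2r+1} \). It concludes with Brown's theorem on their common kernel \cite[Theorem 3.3]{Br12}, which rests on Borel's computation of the \( K \)-theory of \( \Z \). This leaves the rational number unknown.

Charlton also conjectured an exact formula for the sum over the \emph{cyclic} shifts of the lengths \cite[Section 6]{Ch21}. Keilthy \cite{Ke} proved it modulo products and terms with fewer blocks. Hirose and Sato \cite{HS} proved it in full, which gives a second route to Theorem~\ref{thm:main}. They deduce it from their more general block shuffle identities. These are established using a multivariable lift of the block shuffle product, a differential formula for this lift, and the motivic confluence relations.

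\subsection{Main results and structure of the paper}

Our aim is a short proof of Theorem~\ref{thm:main}, for motivic integrals and with no restriction on the lengths. In Section~\ref{sec:background} we state the duality and hexagon relations. In Section~\ref{sec:traces} we attach to each word a \emph{twisted trace}, which adds up the coefficients of its twisted rotations. In Section~\ref{sec:identities} we apply this functional to the two relations, and read off the identity below. Here \( \nu \) is the motivic version of \( \pi i \), and
\[
	c_k \coloneqq \frac{2^{2k+1}}{(2k+2)!} \, , \qquad
	E_N \coloneqq \begin{cases} \nu^N/(N+1)! & \text{for \( N \) even,} \\ 0 & \text{for \( N \) odd.} \end{cases}
\]

\begin{Thm}[Cyclic insertion; conjectured in \cite{Ch21}, first proven in \cite{HS}]\label{thm:cyclic}
Let \( (\ell_1, \ldots, \ell_n) \) be non-trivial of weight \( N \geq 0 \), and let \( C_n \) be the group of cyclic shifts of \( \{1, \ldots, n\} \). Then
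\[
	\sum_{0 \leq 2k < n} c_k \nu^{2k}
	\sum_{\substack{\sigma \in C_n \\ \ell_{\sigma(1)} = \cdots = \ell_{\sigma(2k)} = 1}}
	\Ibl(\ell_{\sigma(2k+1)}, \ldots, \ell_{\sigma(n)}) = E_N \, .
\]
\end{Thm}

Since \( c_0 = 1 \), the term \( k = 0 \) is the plain cyclic sum. The other terms occur only when two cyclically adjacent lengths equal 1. Theorem~\ref{thm:main} follows on summing over the rearrangements of the lengths. Section~\ref{sec:further} is not needed for the proof; it records the value of the rational number, and some examples.

\subsubsection*{Related ideas}
Extracting powers of \( \pi \) from the associator relations is an old technique. Deligne \cite{De} obtained Euler's formula for \( \zeta(2k) \) from the hexagon. Le and Murakami \cite{LM} evaluated sums of MZV's by applying weight systems to the Kontsevich integral, and Furusho \cite{Fu} derived such knot-theoretic identities from the associator relations. Soud\`eres \cite{So} wrote these relations out coefficient by coefficient. Writing a solution of the duality relation as a coboundary, as we do in \eqref{eq:conj1}, is the usual trick from Hilbert's Theorem 90; compare Lochak and Schneps \cite{LS}. The recent preprint \cite{Loops} connects a different cyclic identity, the cyclic sum formula, with iterated integrals on loops. What we contribute is the proof of Theorems~\ref{thm:main} and~\ref{thm:cyclic} by a twisted trace, which we have not seen elsewhere.

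\section{Background on motivic iterated integrals and the associator}
\label{sec:background}

We work in the commutative \( \Q \)-algebra \( \Per \) of motivic periods of mixed Tate motives over \( \Z \). It contains the (shuffle regularised) motivic iterated integrals of the forms \( dt/(t - a_i) \), \( a_i \in \{0,1\} \). It also contains the motivic version \( \mathbb{L}^\mot \) of \( 2\pi i \), which is invertible \cite[Section 2]{Br14sv}. We set \( \nu \coloneqq \mathbb{L}^\mot/2 \), so that \( \nu^2 = -6\zeta^\mot(2) \).

\begin{Ppty}[{\cite[Sections 2.4 and 3.2]{Br12}}]\label{ppty:basic}
The following hold.
\begin{enumerate}
	\item (Equal boundaries) \( I^\mot(a_0; a_1, \ldots, a_N; a_{N+1}) \) vanishes when \( a_0 = a_{N+1} \) and \( N \geq 1 \).
	\item (Functoriality) \( I^\mot(a_0; a_1, \ldots, a_N; a_{N+1}) \) is unchanged when every \( a_i \) is replaced by \( 1 - a_i \).
	\item (Euler's formula) \( \nu^N \in \zeta^\mot(N)\Q \) for even \( N \geq 2 \).
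\end{enumerate}
\end{Ppty}

Let \( R \coloneqq \Per\langle\!\langle x_0, x_1 \rangle\!\rangle \) be the ring of power series in two non-commuting variables, and put \( x_\infty \coloneqq -x_0 - x_1 \). We identify a word \( a_1 \cdots a_N \) with the monomial \( x_{a_1} \cdots x_{a_N} \). We write \( F \mapsto \overline{F} \) for the \( \Per \)-algebra automorphism of \( R \) which exchanges \( x_0 \) and \( x_1 \). Note that it fixes \( x_\infty \). The \emph{motivic Drinfeld associator} is the generating series
\[
	\Phi = \Phi(x_0, x_1) \coloneqq \sum_{N \geq 0} \, \sum_{a_1, \ldots, a_N \in \{0,1\}} I^\mot(0; a_1, \ldots, a_N; 1) \, x_{a_1} \cdots x_{a_N}
	= 1 + \zeta^\mot(2) [x_0, x_1] + \cdots \, .
\]

\begin{Ppty}[{Duality and hexagon; \cite{Dr}, and \cite[Section 2.2]{Br14} for the motivic version}]\label{ppty:hexagon}
For both \( \mu = \nu \) and \( \mu = -\nu \), we have
\begin{gather}
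	\Phi(x_0, x_1) \, \Phi(x_1, x_0) = 1 \, , \label{eq:duality} \\
	\Phi(x_0, x_1) \, e^{\mu x_1} \, \Phi(x_1, x_\infty) \, e^{\mu x_\infty} \, \Phi(x_\infty, x_0) \, e^{\mu x_0} = 1 \, . \label{eq:hexagon}
\end{gather}
\end{Ppty}

These relations express that two loops in \( \mathbb{P}^1 \setminus \{0, 1, \infty\} \) are contractible. The first runs from 0 to 1 and back. The second runs once along the real projective line, avoiding the three punctures by small half-turns, all in the lower or all in the upper half-plane. (When comparing conventions, note that \cite{Dr} reads words from right to left, and that \cite{Br14} integrates \( dt/(1-t) \) in place of \( dt/(t-1) \).)

\section{Twisted traces, and the alternating block decomposition}
\label{sec:traces}

\begin{Def}[Twisted trace]
A \emph{twisted trace} is a \( \Per \)-linear map \( \lambda \colon R \to \Per \) such that
\[
	\lambda(FG) = \lambda(G \overline{F}) \quad \text{for all \( F, G \in R \).}
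\]
\end{Def}

Let \( (0; \ell_1, \ldots, \ell_n) \) be a non-trivial block decomposition, with word \( w \) of length \( L \). Form the doubly infinite word
\[
	W \coloneqq \cdots \, w \, \overline{w} \, w \, \overline{w} \, \cdots \, ,
\]
indexed so that \( W_0 \cdots W_{L-1} = w \). Thus \( W_{j+L} = 1 - W_j \) for all \( j \). We call \( w_j \coloneqq W_j \cdots W_{j+L-1} \), for \( j \in \Z/2L\Z \), the \emph{windows} of \( W \), and we define
\[
	\lambda_w(F) \coloneqq \sum_{j \in \Z/2L\Z} (\text{coefficient of \( w_j \) in \( F \)}) \, .
\]

\begin{Eg}
For the lengths \( (2,3) \), one period of \( W \) reads \( 01 \mid 101 \mid 10 \mid 010 \). Two of the ten windows start with 0 and end with 1. They are \( w_0 = 01 \mid 101 \) and \( w_7 = 010 \mid 01 \), with lengths \( (2,3) \) and \( (3,2) \).
\end{Eg}

\begin{Lem}\label{lem:windows}
With the above notation:
\begin{enumerate}
	\item The map \( \lambda_w \) is a twisted trace.
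	\item Counted with multiplicity, the windows which start with 0 and end with 1 are the words with block decompositions \( (0; \ell_{\sigma(1)}, \ldots, \ell_{\sigma(n)}) \), \( \sigma \in C_n \).
\end{enumerate}
\end{Lem}

\begin{proof}
i) It suffices to check \( \lambda_w(uv) = \lambda_w(v\overline{u}) \) for words \( u, v \). If \( u \) has length \( m \), then \( uv = w_j \) holds exactly when \( v \overline{u} = w_{j+m} \).

ii) The last letter of \( w_j \) is \( 1 - W_{j-1} \). So the two end letters of \( w_j \) differ exactly when \( W_{j-1} = W_j \), that is, when a block of \( W \) starts at \( j \). By non-triviality this happens at every multiple of \( L \), so the block lengths of \( W \) are \( \ell_1, \ldots, \ell_n \), repeated periodically. Modulo \( 2L \), the blocks therefore start at \( j = \ell_1 + \cdots + \ell_i \) and at \( j + L \), for \( 0 \leq i < n \). The windows \( w_j \) and \( w_{j+L} = \overline{w_j} \) both have lengths \( (\ell_{i+1}, \ldots, \ell_n, \ell_1, \ldots, \ell_i) \), and exactly one of them starts with 0.
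\end{proof}

\section{Identities from twisted traces}
\label{sec:identities}

The idea is that the two factors \( \Phi(x_1, x_\infty) \) and \( \Phi(x_\infty, x_0) \) of the hexagon cancel each other inside any twisted trace. What remains is linear in \( \Phi \).

\begin{Prop}\label{prop:trace}
Every twisted trace \( \lambda \) satisfies
\[
	\lambda\big( (\cosh(2\nu x_0) - 1) \, \Phi \big) = \lambda\big( \cosh(\nu(x_0 + x_1)) - 1 \big) \, .
\]
\end{Prop}

\begin{proof}
By \eqref{eq:duality} we have \( \Phi \, (1 + \overline{\Phi}) = 1 + \Phi \). By \eqref{eq:duality} again, the series \( H \coloneqq \Phi(x_0, x_\infty) \) is the inverse of \( \Phi(x_\infty, x_0) \), while \( \overline{H} = \Phi(x_1, x_\infty) \). So \eqref{eq:duality} and \eqref{eq:hexagon} can be rewritten as
\begin{align}
	\Phi &= (1 + \Phi) \, (1 + \overline{\Phi})^{-1} \, , \label{eq:conj1} \\
	e^{\mu x_0} \, \Phi \, e^{\mu x_1} &= H \, e^{\mu(x_0 + x_1)} \, \overline{H}^{\,-1} \, . \label{eq:conj2}
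\end{align}
For invertible \( G \), we have \( \lambda(G F \overline{G}^{\,-1}) = \lambda(F \overline{G}^{\,-1} \overline{G}) = \lambda(F) \). Hence \eqref{eq:conj1} and \eqref{eq:conj2} give
\[
	\lambda(\Phi) = \lambda(1) \quad \text{and} \quad
	\lambda(e^{2\mu x_0} \Phi) = \lambda(e^{\mu x_0} \Phi e^{\mu x_1}) = \lambda(e^{\mu(x_0 + x_1)}) \, .
\]
Average the second identity over \( \mu = \pm\nu \), and subtract the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
Let \( w \) be the word of \( (0; \ell_1, \ldots, \ell_n) \), of length \( L = N + 2 \), and take \( \lambda = \lambda_w \) in Proposition~\ref{prop:trace}.

Each of the \( 2L \) windows has coefficient 1 in \( (x_0 + x_1)^L \). So the right hand side is \( 2L \, \nu^L / L! \) if \( L \) is even, and 0 if \( L \) is odd. In both cases it equals \( 2\nu^2 E_N \).

On the left hand side, expand \( \cosh \) and move one factor \( x_0 \) from the front to the back. This gives
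\[
	2\nu^2 \sum_{k \geq 0} c_k \nu^{2k} \, \lambda_w(x_0^{2k+1} \, \Phi \, x_1) \, .
\]
Every word in \( x_0^{2k+1} \Phi x_1 \) starts with 0 and ends with 1. By Lemma~\ref{lem:windows}, \( \lambda_w \) therefore sums the coefficients of the words \( (0; \ell_{\sigma(1)}, \ldots, \ell_{\sigma(n)}) \), \( \sigma \in C_n \). Such a word contributes only if it starts with \( 2k+1 \) zeros, which means that \( 2k < n \) and \( \ell_{\sigma(1)} = \cdots = \ell_{\sigma(2k)} = 1 \). In that case its coefficient is \( \Ibl(\ell_{\sigma(2k+1)}, \ldots, \ell_{\sigma(n)}) \), by the definition of \( \Phi \). Now divide by \( 2\nu^2 \).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The reflections include all transpositions of adjacent lengths, so \( S \) is a disjoint union of orbits under permutation of the lengths. We may take \( S \) to be one orbit. By Property~\ref{ppty:basic} i) and ii), we may assume it is the orbit of a non-trivial \( \ell = (0; \ell_1, \ldots, \ell_n) \). Write \( p(\ell) \) for the number of distinct rearrangements of \( \ell \), and \( Z(\ell) \) for the sum of \( \Ibl \) over them.

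Suppose that \( r \) of the lengths equal 1; non-triviality forces \( r < n \). For \( 0 \leq 2k \leq r \), let \( \ell^{(k)} \) be obtained by deleting \( 2k \) of these 1's. It is non-trivial of weight \( N - 2k \). Sum Theorem~\ref{thm:cyclic} over the rearrangements of \( \ell \). Each \( \sigma \in C_n \) permutes these rearrangements, and those starting with \( 2k \) ones correspond bijectively to the rearrangements of \( \ell^{(k)} \). Hence
\begin{equation}\label{eq:recursion}
	\sum_{0 \leq 2k \leq r} c_k \nu^{2k} Z(\ell^{(k)}) = \frac{p(\ell)}{n} E_N \, .
\end{equation}
This holds in every weight \( N \geq 0 \). Since \( c_0 = 1 \) and \( \nu^{2k} E_{N-2k} \in E_N \Q \), induction on \( r \) gives \( Z(\ell) \in E_N \Q \). For \( N \geq 2 \), this lies in \( \zeta^\mot(N)\Q \) by Euler's formula.
\end{proof}

\section{The rational multiple, and examples}
\label{sec:further}

Solving \eqref{eq:recursion} makes Charlton's symmetric insertion identity explicit, in terms of the Bernoulli numbers \( B_{2j} \).

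\begin{Cor}[Symmetric insertion, exact version]\label{cor:exact}
Let \( (\ell_1, \ldots, \ell_n) \) be non-trivial of even weight \( N \), with exactly \( r \) lengths equal to 1. Then
\[
	\sum_{\sigma \in S_n} \Ibl(\ell_{\sigma(1)}, \ldots, \ell_{\sigma(n)})
	= \nu^N \sum_{0 \leq 2j \leq r} (1 - 2j) \, 4^j B_{2j} \binom{r}{2j} \frac{(n - 2j - 1)!}{(N - 2j + 1)!} \, .
\]
\end{Cor}

\begin{proof}
We have \( \sum_k c_k t^{2k} = (\sinh(t)/t)^2 \). Its reciprocal is \( -t^2 \frac{d}{dt} \coth t = \sum_j \beta_j t^{2j} \), where \( \beta_j = (1 - 2j) 4^j B_{2j}/(2j)! \). Multiply \eqref{eq:recursion} for \( \ell^{(j)} \) by \( \beta_j \nu^{2j} \) and sum over \( j \), to get
\[
	Z(\ell) = \sum_{0 \leq 2j \leq r} \beta_j \nu^{2j} \, \frac{p(\ell^{(j)})}{n - 2j} \, E_{N-2j} \, .
\]
The sum over \( S_n \) is \( n! \, Z(\ell)/p(\ell) \), and \( n! \, p(\ell^{(j)})/p(\ell) = (n - 2j)! \, r!/(r - 2j)! \).
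\end{proof}

The period map sends \( \nu \) to \( \pi i \). For \( s_d \geq 2 \), it sends the integral of the word \( 0 \, 1 0^{s_1 - 1} \cdots 1 0^{s_d - 1} \, 1 \) to \( (-1)^d \zeta(s_1, \ldots, s_d) \), where \( \zeta(s_1, \ldots, s_d) = \sum_{0 < k_1 < \cdots < k_d} k_1^{-s_1} \cdots k_d^{-s_d} \). We write \( \{2\}^b \) for a string of \( b \) twos.

\begin{Eg}[BBBL cyclic insertion]
For the lengths \( (2b_1 + 2, \ldots, 2b_{2m+1} + 2) \), every MZV that occurs has depth \( N/2 \). Theorem~\ref{thm:cyclic} becomes the identity predicted in \cite{BBBL},
\[
	\sum_{\sigma \in C_{2m+1}} \zeta(\{2\}^{b_{\sigma(1)}}, 1, \{2\}^{b_{\sigma(2)}}, 3, \ldots, 1, \{2\}^{b_{\sigma(2m)}}, 3, \{2\}^{b_{\sigma(2m+1)}}) = \frac{\pi^N}{(N+1)!} \, .
\]
\end{Eg}

\begin{Eg}[Adjacent blocks of length 1]
For the lengths \( (1,1,2,3) \), Theorem~\ref{thm:cyclic} evaluates the cyclic sum as \( -\frac{1}{3} \nu^2 \Ibl(2,3) \). Its period is \( 2\zeta(2)\zeta(3) \), the value found numerically in \cite[Section 6.1]{Ch21}.

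For the lengths \( (1,1,2) \), Corollary~\ref{cor:exact} gives \( (\frac{1}{3} - \frac{2}{3}) \nu^2 = 2\zeta^\mot(2) \). Directly, the only non-zero terms of the sum are two copies of \( I^\mot(0; 0, 1; 1) = \zeta^\mot(2) \).
\end{Eg}

\begin{Rem}
Euler's formula was used only to write \( \nu^N \) in terms of \( \zeta^\mot(N) \). It too follows from Property~\ref{ppty:hexagon}, so the coaction does not enter even indirectly. We recall the classical argument (compare \cite{De}).

Work modulo words containing \( x_1 \) at least twice, and put \( t = \operatorname{ad}(x_0) \). As \( \Phi \) is the exponential of a Lie series without linear term, we have \( \Phi \equiv 1 + f(t) x_1 \), where \( f(t) = \sum_{k \geq 2} (-1)^k \zeta^\mot(k) t^{k-1} \). Also \( \Phi(x_1, x_\infty) \equiv 1 - f(-t) x_1 \) and \( e^{\mu x_0} e^{\mu x_\infty} \equiv 1 - \frac{e^{\mu t} - 1}{t} x_1 \). So \eqref{eq:hexagon} gives
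\[
	\Phi(x_\infty, x_0)^{-1} \equiv 1 + \Big( e^{\mu t} \big( f(t) + \mu - f(-t) \big) - \frac{e^{\mu t} - 1}{t} \Big) x_1 \, .
\]
Equating the cases \( \mu = \pm\nu \) yields \( 2\sum_{k \geq 1} \zeta^\mot(2k) t^{2k} = 1 - \nu t \coth(\nu t) \), which is Euler's formula.
\end{Rem}

\end{document}
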